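\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Switching Reconstruction without Near Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley's switching conjecture says that a graph on more than four vertices is determined by the multiset of isomorphism types of its vertex switchings. Bondy and Mercier posed the corresponding problems for digraphs and signed graphs. We prove that in all three problems reconstruction can fail only through a local degeneracy of bounded size. For graphs, there is an absolute constant $C$ such that every counterexample on at least $C+2$ vertices has two vertices whose neighbourhoods are neither equal nor complementary, but become so after fewer than $C$ changes. For digraphs it follows, for example, that every orientation of a graph with minimum degree at least $C$ and no 4-cycles is reconstructible. No bound on the amount of symmetry is assumed.
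\end{abstract}

\section{Introduction}

To switch a graph at a vertex is to exchange the edges and non-edges at that vertex. The $n$ switchings of an $n$-vertex graph, taken up to isomorphism, form its deck. Stanley~\cite{St} proved that the deck determines the graph when $n$ is not divisible by four, and noted that this fails for $n=4$. It is conjectured that there are no other exceptions. The conjecture is known for disconnected graphs and under certain conditions on the degrees~\cite{Kr}, for regular and triangle-free graphs~\cite{ER}, and for $n<16$~\cite{Ni}.

Bondy and Mercier~\cite{BM} carried the problem over to digraphs, where a switching reverses the arcs at a vertex, and to signed graphs, where it changes the signs at a vertex. They found non-reconstructible oriented graphs on eight vertices and asked about larger ones. McKay and Schweitzer~\cite{MS} answered this for maximum degree at most~2, where there are 44 exceptions. For that purpose they introduced the $t$-deck, which contains $t$ extra copies of the graph itself. Recently Cavaleri, Donno and Spessato~\cite{CDS} reconstructed the signed graphs with $n\ne4$ whose net-degrees are all positive, all negative or all zero, as well as certain balanced signed graphs.

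A second line of work shows by counting that a counterexample needs an exponentially large symmetry group~\cite{ACKR}. For instance, a theorem of Tan quoted in~\cite{CDS} reconstructs a connected signed graph whose underlying graph has fewer than $2^{n/2-2}$ automorphisms. Such criteria leave open the highly symmetric graphs, which are the main subject of this paper.

\paragraph{Our results:}
We prove one theorem for graphs, digraphs and signed graphs. Each of these is described by a matrix, and a switching negates a row and the corresponding column. Consider the rows together with their negatives. We show that there is an absolute constant $C$ such that the matrix is reconstructible, from its deck and from every $t$-deck, provided that any two of these signed rows either belong to twins or differ in at least $C$ places (Theorem~\ref{thm:main}).

In Stanley's problem, let $d(u,v)$ count the vertices other than $u,v$ that are adjacent to exactly one of them. Then a graph on $n\ge C+2$ vertices is reconstructible if every pair of vertices satisfies
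\[
 d(u,v)\in\{0,\,n-2\}\qquad\text{or}\qquad C\le d(u,v)\le n-2-C .
\]
This condition is invariant under switching, so it can be checked on a single card. It does not force the symmetry group to be small. For example, it holds for the Cartesian product $K_r\square K_C$ for all large $r$, although this graph has at least $(n/C)!$ automorphisms.

We do not settle Stanley's conjecture in full. What remains is the case of graphs with two vertices that are nearly, but not exactly, twins. The constant $C$ is large and we have not evaluated it.

The proof attaches a \emph{weight} to each group of symmetries. An uncertainty principle shows that the symmetry group of a counterexample has weight at most~1. We then show that our hypothesis forces a large weight. The parts of the group that are too big for a counting argument turn out to be wreath products with symmetric groups, and we handle these by an estimate for permanents.

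\paragraph{Structure of the paper:}
We set up a common language for the three problems (Section~\ref{sec:prelim}), define weights (Section~\ref{sec:weights}), and estimate the weights of wreath products (Section~\ref{sec:wreath}). We then locate such products inside large symmetry groups (Section~\ref{sec:narrow}). An induction combines these results into the main theorem (Section~\ref{sec:main}).

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base~2. A \emph{system} on a nonempty finite set $V$ is a $V\times V$ matrix $S$ with entries in $\{0,1,-1,*\}$ and zero diagonal, such that $S^T=S$ or $S^T=-S$. Here $-*=*$. A graph is represented by the entries $-1$ on edges and $1$ on non-edges, and a signed graph by its signed adjacency matrix. For a loopless digraph we put $S_{uv}=1$ and $S_{vu}=-1$ if $u\to v$ is an arc and $v\to u$ is not, and we use $*$ for 2-cycles. In each case, switching at $v$ negates row $v$ and column $v$.

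For an integer $t\ge0$, the \emph{$t$-deck} of $S$ consists of the isomorphism classes of the $|V|$ switchings of $S$ and $t$ copies of the class of $S$. The deck is the $0$-deck. We say that $S$ is \emph{reconstructible} from its $t$-deck if every system with the same $t$-deck is isomorphic to $S$.

For $R\subseteq V$, let $\pm R$ be the set of \emph{signed vertices} $v$ and $-v$ with $v\in R$. We write $S(\sigma u,\tau v)=\sigma\tau S_{uv}$ for signs $\sigma,\tau$. A \emph{signed permutation} of $R$ is a permutation of $\pm R$ that commutes with negation. Let $\Gamma$ be the group of signed permutations $g$ of $V$ with $S(ga,gb)=S(a,b)$ for all $a,b$. Let $\Gamma_R$ be the subgroup that fixes every signed vertex outside $\pm R$, and let $q(R)$ be the number of orbits of $\Gamma_R$ on $\pm R$. We will often use the following observation:
\begin{equation}\label{eq:local}
\text{for $a\in\pm D$ and $z\notin\pm D$, the value $S(a,z)$ depends only on $z$ and the $\Gamma_D$-orbit of $a$.}
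\end{equation}

\begin{lemma}\label{lem:restrict}
If $g\in\Gamma$ maps each orbit of $\Gamma_D$ on $\pm D$ to itself, then the restriction of $g$ to $\pm D$, extended by the identity, belongs to $\Gamma_D$.
\end{lemma}
\begin{proof}
The entries inside $\pm D$ are preserved because $g\in\Gamma$. Those between $\pm D$ and its complement are preserved by~\eqref{eq:local}.
\end{proof}

A vertex $z$ \emph{distinguishes} two signed vertices $a,b$ if $a,b\notin\{z,-z\}$ and $S(a,z)\ne S(b,z)$. We call $a$ and $b$ \emph{twins} if $b\ne\pm a$ and the signed permutation that exchanges $a$ with $b$, and fixes all signed vertices other than $\pm a,\pm b$, belongs to $\Gamma$. The system is \emph{$C$-separated} if any two distinct signed vertices are twins or are distinguished by at least $C$ vertices. Taking $b=-a$, we see that every row of a $C$-separated system has at least $C$ entries $\pm1$. In particular $|V|>C$.

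\begin{lemma}\label{lem:twins}
Let $S$ be $C$-separated with $C\ge2$. Being equal or twins is an equivalence relation on $\pm V$, whose classes come in pairs $P\ne-P$. If $\pm D=P\cup-P$, then $\Gamma_D$ contains $\Sym(P)$ with index at most $2$, and $\Gamma_D=\Sym(P)$ if $|D|\le C$.
\end{lemma}
\begin{proof}
Suppose that $a\ne c$ are both twins of $b$. If $c=-a$, the product of the two exchanges negates $a$ and $b$ and fixes all other vertices. Then at most one vertex distinguishes $a$ from $-a$, which is impossible. So $c\neq-a$, and conjugating one exchange by the other shows that $a$ and $c$ are twins.

Clearly $\Sym(P)\le\Gamma_D$. If some entry between $P$ and a vertex outside $D$ is $\pm1$, which must happen when $|D|\le C$, then $\Gamma_D$ preserves $P$. Otherwise $S$ has one constant value $\pm1$ on the pairs of distinct members of $P$, so every element of $\Gamma_D$ maps $P$ to $P$ or to $-P$.
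\end{proof}

We call the sets $D$ in this lemma \emph{twin classes}. They partition $V$ and are permuted by $\Gamma$.

\section{Weights}\label{sec:weights}

Let $Q_R$ be the set of all $x\subseteq\pm R$ that contain exactly one of $v,-v$ for each $v\in R$. Joining $x$ and $y$ when $|x\setminus y|=1$ makes $Q_R$ a hypercube. Let $A$ be its adjacency matrix, and put
\[
 k=\exp(i\pi A/4)=\left(\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix}\right)^{\otimes|R|}.
\]
This matrix is unitary and symmetric, and it commutes with all signed permutations of $R$.

Let $N$ be a group of signed permutations of $R$. For an orbit $\alpha$ of $N$ on $Q_R$, let $e_\alpha$ be its indicator vector, scaled to have length~1. These vectors form an orthonormal basis of the $N$-invariant functions on $Q_R$. Hence the matrix $U(N)$ with entries $e_\alpha^Tk\,e_\beta$ is unitary and symmetric. The \emph{weight} of $N$ is
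\[
 w(N)=-\log\max_{\alpha,\beta}\,|e_\alpha^Tk\,e_\beta| .
\]
We write $w(R)$ for the weight of $\Gamma_R$ acting on $Q_R$.

Part~(c) of the next lemma combines the eigenvector method of~\cite{St} with the simplest form of the uncertainty principle for a pair of bases~\cite{EB}.

\begin{lemma}\label{lem:weight}
\begin{enumerate}\itemsep=0pt
\item[(a)] If $N_1,N_2$ act on disjoint sets, then $w(N_1\times N_2)=w(N_1)+w(N_2)$.
\item[(b)] If $N\le N'$ act on the same set, then $w(N')\ge w(N)-\log[N':N]$.
\item[(c)] If $w(V)>1$, then $S$ is reconstructible from each of its $t$-decks.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $U(N_1\times N_2)=U(N_1)\otimes U(N_2)$.

For (b), put $j=[N':N]$. An orbit $\alpha$ of $N'$ splits into at most $j$ orbits $\alpha_l$ of $N$. So $e_\alpha=\sum_l c_le_{\alpha_l}$ with $\sum c_l^2=1$ and $\sum|c_l|\le\sqrt j$. Applying this on both sides of $e_\alpha^Tke_\beta$ gives the claim.

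For (c), let $S[x]$ be the restriction of $S(\cdot,\cdot)$ to $x\in Q_V$. It arises from $S$ by switching at every $v$ with $-v\in x$, and its switchings correspond to the neighbours of $x$. An isomorphism from $S[x]$ to $S[y]$ extends to an element of $\Gamma$, so $S[x]\cong S[y]$ if and only if $y\in\Gamma x$.

A system with the same $t$-deck as $S=S[x]$ has a card in common with $S$, so it is isomorphic to some $S[y]$. Suppose that $\alpha=\Gamma x$ and $\beta=\Gamma y$ are different, and put
\[
 f=\sum_{g\in\Gamma}(1_{gx}-1_{gy})=ae_\alpha+be_\beta .
\]
The vector $\sum_g1_{gz}$ depends only on the isomorphism class of $S[z]$, so equality of the $t$-decks gives $(A+tI)f=0$. Hence $kf=\lambda f$ with $|\lambda|=1$. By symmetry assume $|a|\ge|b|>0$. Then
\[
 |a|=|e_\alpha^Tkf|\le 2^{-w(V)}(|a|+|b|)\le2^{1-w(V)}|a|,
\]
and so $w(V)\le1$.
\end{proof}

\section{Wreath products}\label{sec:wreath}

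In this section $N$ is a group of signed permutations of $R$, and $U=U(N)$. The wreath product $N\wr\Sym(r)$ acts on $r$ disjoint copies of $R$. Lemma~\ref{lem:weight}(b) costs $\log r!$ here, which is far too much when $r$ is large.

The orbits of the wreath product correspond to vectors $\mu=(\mu_a)$ of non-negative integers with sum $r$, where $\mu_a$ counts the copies of $R$ whose state lies in the $N$-orbit $a$. Write $\mu!=\prod\mu_a!$ and $\mu^\mu=\prod\mu_a^{\mu_a}$, and let $u_{\mu\nu}$ denote the entries of $U(N\wr\Sym(r))$. Up to normalization, these are permanents of matrices with repeated rows and columns.

Given $\mu$ and $\nu$, choose independent uniform angles $\varphi_b\in[0,2\pi]$ and put
\[
 \xi_b=\sqrt{\nu_b}\,e^{i\varphi_b},\qquad \eta=U\xi,\qquad
 F=\Bigl(\sum_a\bigl(|\eta_a|-\sqrt{\mu_a}\bigr)^2\Bigr)^{1/2},\qquad
 I(\mu,\nu)=\Ex\,e^{-F^2/2}.
\]
The next lemma refines an estimate of Yung, Gao and Huh~\cite{YGH}, which builds on work of Gurvits and of Aaronson and Hance. The use of concentration after it follows Berkowitz and Devlin~\cite{BD}, whose bound does not take repeated rows and columns into account.

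\begin{lemma}\label{lem:cauchy}
We have $|u_{\mu\nu}|^2\le\min\{I(\mu,\nu),I(\nu,\mu)\}$.
\end{lemma}
\begin{proof}
We have $e_\mu=(\mu!/r!)^{1/2}\sum e_{a_1}\otimes\dots\otimes e_{a_r}$, where the sum is over all sequences with multiplicities $\mu$. So $u_{\mu\nu}$ equals $(\nu!/\mu!)^{1/2}$ times the coefficient of $\prod_b z_b^{\nu_b}$ in the polynomial $\prod_a(Uz)_a^{\mu_a}$. Put $v(\mu)=\mu!/\mu^\mu$. Extracting the coefficient by averaging over $z=\xi$ gives
\[
 |u_{\mu\nu}|\le\Bigl(\frac{v(\nu)}{v(\mu)}\Bigr)^{1/2}\;
 \Ex\prod_{a:\,\mu_a>0}\Bigl(\frac{|\eta_a|}{\sqrt{\mu_a}}\Bigr)^{\mu_a}.
\]
Since $y\le e^{y-1}$ and $\sum|\eta_a|^2=r$, the product is at most $\exp(\sum\sqrt{\mu_a}\,|\eta_a|-r)=e^{-F^2/2}$. Multiplying by the same bound for $u_{\nu\mu}=u_{\mu\nu}$, we get $|u_{\mu\nu}|^2\le I(\mu,\nu)I(\nu,\mu)$. Both factors are at most~1.
\end{proof}

\begin{lemma}\label{lem:wreath}
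There are constants $c_1>0$ and $J_0$ with the following property. If $J\ge J_0$, $r\ge J^2$ and $w(N)\ge2\log J$, then $w(N\wr\Sym(r))\ge c_1J$.
\end{lemma}
\begin{proof}
All entries of $U$ have modulus at most $J^{-2}$. Fix $\mu$ and $\nu$, and let $m$ be the largest entry occurring in either vector. Call an entry of $\mu$ or $\nu$ \emph{large} if it is at least $m/J^2$. Put $\sigma_a^2=\Ex|\eta_a|^2=\sum_b|U_{ab}|^2\nu_b$. By Lemma~\ref{lem:cauchy} we are free to interchange $\mu$ and $\nu$.

\medskip\noindent
\emph{Case 1: the large entries of one of the vectors, say $\mu$, have sum at least $Jm$.}
We first show that
\begin{equation}\label{eq:deficit}
 \Ex\bigl(|\eta_a|-\sqrt{\mu_a}\bigr)^2\ge0.19\,\mu_a\qquad\text{whenever $\mu_a$ is large.}
\end{equation}
If $\sigma_a\le\sqrt{\mu_a}/2$, this follows from $\Ex|\eta_a|\le\sigma_a$. Otherwise $\eta_a$ is a sum of independent rotation-invariant terms, each of modulus at most $\sqrt m/J^2\le\sqrt{\mu_a}/J\le2\sigma_a/J$. A standard complex Gaussian has mean modulus $\sqrt\pi/2<0.9$. So the central limit theorem gives $\Ex|\eta_a|\le0.9\,\sigma_a$ when $J_0$ is large enough. The left side of~\eqref{eq:deficit} is then at least $\sigma_a^2-1.8\,\sigma_a\sqrt{\mu_a}+\mu_a\ge0.19\,\mu_a$.

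It follows that $\Ex F^2\ge0.19\,Jm$. As $U$ is unitary, $F$ is a $\sqrt m$-Lipschitz function of the angles. Write $\varphi_b=2\pi\Phi(\gamma_b)$, where $\Phi$ is the normal distribution function and the $\gamma_b$ are independent standard Gaussians. Then $F$ is a $\sqrt{2\pi m}$-Lipschitz function of the $\gamma_b$. The Gaussian Poincar\'e and concentration inequalities~\cite{BLM} give
\[
 \operatorname{Var}F\le2\pi m,\qquad \Pr(F\le\Ex F-y)\le e^{-y^2/(4\pi m)}\quad(y\ge0).
\]
For large $J$ we get $\Ex F\ge0.4\sqrt{Jm}$. Taking $y=0.2\sqrt{Jm}$ yields $I(\mu,\nu)\le e^{-J/(100\pi)}+e^{-J/50}$.

\medskip\noindent
\emph{Case 2: in both vectors the large entries have sum less than $Jm$.}
If $m\le J$, then all nonzero entries are large, and their sum is $r\ge Jm$. Hence $m>J$. Say that $\mu_a=m$. Treating the large entries of $\nu$ separately from the others, we find
\[
 \sigma_a^2\le J^{-4}\cdot Jm+m/J^2\le2m/J^2 .
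\]
Hoeffding's inequality, applied to the real and imaginary parts, gives $\Pr(|\eta_a|\ge\sqrt m/2)\le4e^{-J^2/32}$. Outside this event $F^2\ge m/4$. Thus $I(\mu,\nu)\le4e^{-J^2/32}+e^{-J/8}$.

\medskip
In both cases Lemma~\ref{lem:cauchy} gives the result.
\end{proof}

We also need the case where $R$ is a single vertex and $N$ is trivial. The wreath product is then $\Sym(r)$, acting as it does on a twin class.

\begin{lemma}\label{lem:sym}
We have $w(\Sym(r))\to\infty$ as $r\to\infty$, and $c_0:=\inf_{r\ge1}w(\Sym(r))$ satisfies $0<c_0\le\frac12$.
\end{lemma}
\begin{proof}
Here $\mu$ and $\nu$ have two entries each, and $|\eta_1|^2=r/2+\sqrt{\nu_1\nu_2}\,\sin\theta$ with $\theta$ uniform.

Suppose that one of the vectors, say $\nu$, has both entries at least $r/100$. Then $F\le r^{1/4}$ confines $\sin\theta$ to an interval of length $O(r^{-1/4})$, and this has probability $O(r^{-1/8})$. Otherwise $0.4r\le|\eta_1|^2\le0.6r$, while $\mu_1<0.01r$ or $\mu_1>0.99r$, so $F\ge0.2\sqrt r$. In either case $I(\mu,\nu)\to0$ uniformly, and Lemma~\ref{lem:cauchy} gives the first claim.

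The rows of the unitary matrix $U(\Sym(r))$ indexed by $(r,0)$ and $(0,r)$ have no zero entries. So no entry of the matrix has modulus~1, and $w(\Sym(r))>0$ for each $r$. Finally $w(\Sym(1))=\frac12$.
\end{proof}

\section{Narrow subgroups}\label{sec:narrow}

Let $G$ be a permutation group on a finite set $\Omega$ whose points have $G$-invariant positive integer \emph{masses}. We write $\omega(X)$ for the total mass of $X\subseteq\Omega$. A subgroup $M\le G$ is \emph{narrow of degree $r$} if the points moved by $M$ can be divided into \emph{rows} $\Omega_1,\dots,\Omega_r$ such that
\begin{enumerate}\itemsep=0pt
\item $M$ permutes the rows and induces $\Alt(r)$ on them,
\item each row has mass less than $r^{1/10}$, and
\item each element of $G$ either permutes the rows or maps their union to a set disjoint from it.
\end{enumerate}
We show that a group without narrow subgroups of large degree is small, and that narrow subgroups of symmetry groups come from wreath products. We start with a standard fact from Wielandt's theory of subnormal subgroups~\cite{Wi}.

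\begin{lemma}\label{lem:cover}
Let $Y$ be a finite group and $\pi:Y\to\Sym(r)$ a homomorphism, where $r\ge5$. Let $M,Z$ be subnormal in $Y$ with $\pi(M)=\Alt(r)\le\pi(Z)$. If every proper normal subgroup of $M$ lies in $\ker\pi$, then $M\le Z$.
\end{lemma}
\begin{proof}
By induction along a subnormal chain from $Y$ to $Z$, we may assume that $Z$ is normal. As $M$ is subnormal, a sufficiently long repeated commutator $[Z,M,\dots,M]$ lies in $Z\cap M$. Its image is $\Alt(r)$, since that group is perfect. So the normal subgroup $Z\cap M$ of $M$ is not proper.
\end{proof}

On each orbit of $G$ choose a maximal chain of $G$-invariant partitions. The blocks of these partitions are the \emph{nodes} of a forest, whose roots are the orbits and whose leaves are the points. An internal node $X$ has $r(X)\ge2$ children, all of the same size. Its setwise stabilizer $G_X$ induces a primitive group $P_X$ on them. Note that $\sum_X(r(X)-1)\le|\Omega|$.

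We use the theorem of Babai~\cite{Ba} and Pyber~\cite{Py} that, for large $r$, a primitive group of degree $r$ not containing $\Alt(r)$ has order at most $\exp(4\sqrt r\ln^2r)$.

\begin{lemma}\label{lem:index}
Let $\eps>0$, and let $r_0$ be sufficiently large in terms of $\eps$. Suppose that $G$ has no narrow subgroup of degree at least $r_0$. Let $\mathcal X$ be a set of internal nodes that is closed under taking parents, and let $L$ be the subgroup fixing setwise every child of every node in $\mathcal X$. Then
\[
 \log[G:L]\le7\eps\,\omega(\Omega)+\sum_{X\in\mathcal X,\ r(X)<r_0}\log r(X)!\,.
\]
\end{lemma}
\begin{proof}
Call a node $X$ with $r(X)\ge r_0$ \emph{giant} if $P_X\ge\Alt(r(X))$, and \emph{ordinary} otherwise. We take $r_0\ge7$ so large that $\log|P_X|\le\eps(r(X)-1)$ for ordinary $X$, and $\log r\le\eps r^{1/20}$ for $r\ge r_0$. Then
\begin{equation}\label{eq:ordinary}
 \sum_{X\text{ ordinary}}\log|P_X|\le\eps\,\omega(\Omega).
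\end{equation}

List $\mathcal X$ as $X_1,X_2,\dots$, with parents before children. Let $G_j$ be the subgroup that fixes all children of $X_1,\dots,X_j$. Then $G_{j-1}$ fixes $X_j$, and $G_j$ is the kernel of its action on the children of $X_j$. The \emph{cost} of step $j$ is $\log[G_{j-1}:G_j]$, which is at most $\log|P_{X_j}|$. By~\eqref{eq:ordinary} it suffices to show that the steps at giant nodes have total cost at most $6\eps\,\omega(\Omega)$.

Consider such a step $j$ with positive cost, and put $r_j=r(X_j)$. Let $M_j$ be minimal among the subnormal subgroups of $G_{j-1}$ that are not contained in $G_j$. It induces a nontrivial subnormal subgroup of $P_{X_j}$, which by minimality is $\Alt(r_j)$. Every proper normal subgroup of $M_j$ lies in $G_j$. So $M_j$ is perfect, and each of its nontrivial quotients maps onto $\Alt(r_j)$.

A \emph{top} of $M_j$ is a node that is maximal among the nodes having a child not fixed by $M_j$. The tops are disjoint and fixed by $M_j$, and they cover all points moved by $M_j$. Each top has at least $r_j$ children, so it is giant or ordinary. We claim that every node $X$ satisfies
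\begin{equation}\label{eq:tops}
 \prod_{j:\ X\text{ is a top of }M_j}|\Alt(r_j)|\le|P_X| .
\end{equation}
Fix such a $j$. Put $Y=G_{j-1}\cap G_X$, and let $Z$ be the kernel of $Y$ on the children of $X$. On the children of $X_j$, the group $Y\ge M_j$ induces at least $\Alt(r_j)$. Its normal subgroup $Z$ therefore induces either the trivial group or at least $\Alt(r_j)$. In the second case Lemma~\ref{lem:cover} gives $M_j\le Z$, although $M_j$ moves a child of $X$. So $Z\le G_j$. It follows that passing from $G_{j-1}\cap G_X$ to $G_j\cap G_X$ reduces the order of the group induced on the children of $X$ by the factor $[Y:Y\cap G_j]\ge|\Alt(r_j)|$. This proves~\eqref{eq:tops}.

The cost of step $j$ is at most $2\log|\Alt(r_j)|$. By~\eqref{eq:ordinary} and~\eqref{eq:tops}, the steps for which $M_j$ has an ordinary top have total cost at most $2\eps\,\omega(\Omega)$.

Now suppose that all tops of $M=M_j$ are giant, and put $r=r_j$. On the children of each top, $M$ induces a nontrivial perfect subnormal subgroup, which is the alternating group. So each top has $r$ children, and all these actions have kernel $M\cap G_j$. Every automorphism of $\Alt(r)$ is induced by $\Sym(r)$. Hence we can number the children of the tops so that $M$ acts in the same way at each top. Let $\Omega_i$ be the union of the $i$-th children. These sets have a common mass $b$.

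We claim that $b\ge r^{1/10}$. Suppose not. Let $g\in G$ map $\bigcup\Omega_i$ to a set that meets it. Then a top of $M$ meets a top of $gMg^{-1}$. Neither can properly contain the other, since a top has at least $r$ points and its children have fewer. So the two groups share a top $X$, and Lemma~\ref{lem:cover} applied in $G_X$ gives $M=gMg^{-1}$. Two children of tops lie in the same $\Omega_i$ exactly when they have the same stabilizer in $M$. Therefore $g$ permutes the sets $\Omega_i$. This shows that $M$ is narrow, a contradiction.

Spread the cost of step $j$, which is at most $r\log r$, over the points in the tops of $M_j$ in proportion to their mass. Each unit of mass receives at most $(\log r)/b\le\eps/\sqrt b$. By~\eqref{eq:tops}, a giant node is a top for at most one step. Thus the tops containing a given point are distinct and nested. The children of the $l$-th smallest of them have at least $2^{l-1}$ points, so $b\ge2^{l-1}$ for the corresponding step. In total a unit of mass receives at most $\eps\sum_{l\ge1}2^{-(l-1)/2}<4\eps$, which completes the proof.
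\end{proof}

We return to a system $S$. Let $R\subseteq V$, and let $\mathcal U$ be a $\Gamma_R$-invariant partition of $R$. Put $N=\prod_{D\in\mathcal U}\Gamma_D$, and let $\Omega$ be the set of orbits of $N$ on $\pm R$. By Lemma~\ref{lem:restrict}, the kernel of the action of $\Gamma_R$ on $\Omega$ is $N$. So $G=\Gamma_R/N$ is a permutation group on $\Omega$. For each part $D$, we give the $q(D)$ points of $\Omega$ inside $\pm D$ the mass $q(D)$ each.

The next lemma is where it matters that $\Gamma$ is the full symmetry group.

\begin{lemma}\label{lem:rows}
Suppose that $G$ has a narrow subgroup of degree $r\ge100$. Then its rows $\Omega_i$ partition sets $\pm R_i$, where each $R_i$ is a union of parts of $\mathcal U$. Moreover, if $E=R_1\cup\dots\cup R_r$, then $\Gamma_E$ contains $\Gamma_{R_1}\wr\Sym(r)$, with the $R_i$ as the $r$ copies, as a subgroup of index at most $q(R_1)!$.
\end{lemma}
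\begin{proof}
Let $M$ be the narrow subgroup, and choose a prime $p$ with $r/8<p\le r/4$. Every row has mass less than $p$. Each $p$-cycle $\sigma\in\Alt(r)$ is induced by some $g\in M$ whose order is a power of $p$. Such a $g$ fixes pointwise every row that it fixes setwise.

Suppose that a point of $\Omega_i$ lies in $\pm D$ with $D\in\mathcal U$, and that $\sigma$ moves $i$. This point has mass $q(D)$, so $\pm D$ contains fewer than $p$ points of $\Omega$. The $g$-orbit of the point has at least $p$ points, so $gD\ne D$. Hence all points inside $\pm D$ lie in rows moved by $\sigma$. As this holds for every $p$-cycle moving $i$, they all lie in $\Omega_i$. This proves the first claim.

Lift $g$ to $\Gamma_R$. By Lemma~\ref{lem:restrict} we can multiply the lift by an element of $N$ so that it becomes the identity outside the $p$ sets $R_i$ moved by $\sigma$. Call the result a \emph{lift of $\sigma$}.

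Let $g\in\Gamma$ permute the sets $R_i$ and be the identity outside at most $2p$ of them. We claim that if $gR_i=R_j$ with $i\ne j$, then
\begin{equation}\label{eq:move}
 S(ga,z)=S(a,z)\qquad\text{for all } a\in\pm R_i \text{ and } z\notin\pm(R_i\cup R_j).
\end{equation}
This is clear if $g$ fixes $z$. Otherwise $z\in\pm R_l$ for some $l\neq i,j$. Let $h$ be a lift of a $p$-cycle that fixes $i$ and $j$ and takes $R_l$ to a set on which $g$ is the identity. Then $S(a,z)=S(a,hz)=S(ga,hz)=S(ga,z)$, as claimed. Since $S^T=\pm S$, the same holds with the two arguments of $S$ interchanged.

For $j\ne1$, let $g_j$ be a lift of a $p$-cycle that takes $1$ to $j$. Let $\tau_j$ agree with $g_j$ on $\pm R_1$, with $g_j^{-1}$ on $\pm R_j$, and with the identity elsewhere. Take $a,a'\in\pm R_1$ and $l\ne1,j$. Applying~\eqref{eq:move} in turn to $g_l$, $g_j$ and $g_jg_l^{-1}$ gives
\[
 S(a,g_ja')=S(g_la,g_ja')=S(g_la,a')=S(g_ja,a').
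\]
So $\tau_j$ preserves the entries between $R_1$ and $R_j$. It preserves the entries inside each of these sets because $g_j\in\Gamma$, and all others by~\eqref{eq:move}. Thus $\tau_j\in\Gamma_E$. Identifying $\pm R_j$ with $\pm R_1$ through $g_j$, we see that $\Gamma_{R_1}$ and the $\tau_j$ generate $\Gamma_{R_1}\wr\Sym(r)$.

By narrowness, $\Gamma_E$ permutes the sets $R_i$. So the index in question is $[\Gamma^0:\prod_i\Gamma_{R_i}]$, where $\Gamma^0\le\Gamma_E$ is the subgroup fixing each $R_i$ setwise. The group $\Gamma^0$ permutes the $q(R_1)$ orbits of $\Gamma_{R_1}$ on $\pm R_1$. It remains to show that an element $h$ of the kernel of this action lies in $\prod_i\Gamma_{R_i}$.

By Lemma~\ref{lem:restrict} we may assume that $h$ is the identity on $\pm R_1$. Let $i\ne1$, $a\in\pm R_i$ and $z\notin\pm R_i$. If $z\in\pm R_l$ with $l\ne1$, put $z'=\tau_lz$, and otherwise put $z'=z$. Then $h$ fixes $z'$, and
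\[
 S(a,z)=S(a,z')=S(ha,z')=S(ha,z).
\]
So the restriction of $h$ to $\pm R_i$ belongs to $\Gamma_{R_i}$.
\end{proof}

\section{Reconstruction of separated systems}\label{sec:main}

We first fix the constants. Take $c_1,J_0$ from Lemma~\ref{lem:wreath} and $c_0$ from Lemma~\ref{lem:sym}, and put $\eps=c_0/60$. Choose $r_0\ge\max\{100,J_0^2\}$ large enough for Lemma~\ref{lem:index}, and so large that $K=2\log r_0+2$ satisfies
\begin{equation}\label{eq:const}
 c_1r^{1/2}\ge(K+1)\,r^{1/5}\quad\text{for } r\ge r_0,\qquad
 c_12^{y/2}\ge(2y+1)(4y/c_0)^2\quad\text{for } y\ge K/2 .
\end{equation}
Put $s=\lceil4r_0\log r_0/\eps\rceil$ and $\rho=\eps/(2\log s)$. By Lemma~\ref{lem:sym} there is a positive integer $C_1$ such that $w(\Sym(r))\ge4K+1$ for all $r\ge C_1$. Finally, choose an integer $C$ with
\[
 C\ge2KC_1/c_0\qquad\text{and}\qquad s(1-\rho)^{C/C_1}\le\rho .
\]

\begin{lemma}\label{lem:induction}
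Let $S$ be $C$-separated, and let $R$ be a union of twin classes. Then $w(R)\ge c_0\,q(R)/4$. If $|R|\ge C/2$, then also $w(R)\ge K/2$.
\end{lemma}
\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being trivial.

Call a nonempty union $D$ of twin classes \emph{heavy} if $w(D)\ge Kq(D)^2$. Call a twin class \emph{light} if it is not heavy. By Lemmas~\ref{lem:twins} and~\ref{lem:weight}(b), a twin class with at least $C_1$ vertices is heavy. So a light class $D$ has fewer than $C_1$ vertices, and it satisfies $q(D)=2$ and $w(D)\ge c_0$.

Consider the $\Gamma_R$-invariant partitions $\mathcal U$ of $R$ into heavy sets and light classes. The partition into twin classes is one of them. Define $N$, $\Omega$, $G$ and the masses as before Lemma~\ref{lem:rows}, and choose $\mathcal U$ with $|\Omega|$ as small as possible. Let $m$ be the number of light parts, and let $T$ be the sum of $q(D)^2$ over the heavy parts. Then
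\begin{equation}\label{eq:N}
 \omega(\Omega)=4m+T\qquad\text{and}\qquad w(N)\ge c_0m+KT .
\end{equation}

\emph{The group $G$ has no narrow subgroup of degree $r\ge r_0$.}
Suppose that it has one, and take $R_1,\dots,R_r$ and $E$ from Lemma~\ref{lem:rows}. Some $\tau\in\Gamma$ interchanges $R_1$ and $R_2$ and is the identity elsewhere. For $a\in\pm R_1$, the signed vertices $a$ and $\tau a$ are not twins, and every vertex that distinguishes them lies in $R_1\cup R_2$. Hence $|R_1|\ge C/2$.

Write $y=w(R_1)$ and $q=q(R_1)$. By induction, $y\ge K/2$ and $q\le4y/c_0$. We also have $q(E)\le q\le|\Omega_1|<r^{1/10}$. Put $J=\min\{r^{1/2},2^{y/2}\}$. Then $J\ge r_0^{1/2}\ge J_0$, and $c_1J\ge(K+1)q^2$ by~\eqref{eq:const}. Lemmas~\ref{lem:rows}, \ref{lem:wreath} and~\ref{lem:weight}(b) now give
\[
 w(E)\ge c_1J-\log q!\ge Kq^2\ge Kq(E)^2 .
\]
So $E$ is heavy. By narrowness, the distinct images of $E$ under $\Gamma_R$ are disjoint, and each of them is a union of parts of $\mathcal U$. Merge each image into a single part. This gives another partition of the required kind. In each image, $r|\Omega_1|$ points of $\Omega$ are replaced by $q(E)\le|\Omega_1|$ points, contrary to the choice of $\mathcal U$.

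\medskip
\emph{Passing to a subgroup with short orbits.}
Call a point of $\Omega$ light or heavy according to its part. Each orbit of $G$ consists of points of one kind. Let $\mathcal X$ consist of all internal nodes, except those made up of at most $s$ light points. The corresponding subgroup $L$ fixes every heavy point, and its orbits on the light points have size at most $s$.

We estimate the sum in Lemma~\ref{lem:index}. There are at most $T$ heavy points, and $\log r!\le(r-1)\log r_0$ for $r<r_0$. So the nodes made up of heavy points contribute at most $T\log r_0$. There are $2m$ light points, so at most $2m/s$ of the other nodes in $\mathcal X$ are minimal. Each non-minimal one has at least two children in $\mathcal X$. There are thus at most $4m/s$ such nodes, and they contribute at most $(4m/s)\,r_0\log r_0\le\eps m$. Hence
\begin{equation}\label{eq:GL}
 \log[G:L]\le7\eps(4m+T)+T\log r_0+\eps m .
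\end{equation}

\emph{The order of $L$.}
We use a random distinguishing set, as in~\cite{Ba}. Let $P\ne P'$ be light points in the same orbit of $L$, and choose signed vertices $a\in P$ and $b\in P'$. They are not twins, so at least $C$ vertices distinguish them.

Any element of $L$ that takes $P$ to $P'$ has a lift $g\in\Gamma_R$ with $ga=b$. If $z\notin R$, then $g$ fixes $z$, and $z$ does not distinguish $a$ from $b$. Suppose next that $z$ lies in a part $D$ all of whose points in $\Omega$ are fixed by $g$. Then $b\notin\pm D$, and~\eqref{eq:local} gives $S(a,z)=S(b,gz)=S(b,z)$. Every distinguishing vertex therefore lies in a light part whose two points are moved by $g$. So there are at least $C/C_1$ light parts whose points are moved by every element of $L$ that takes $P$ to $P'$.

Select each light part independently with probability $\rho$. Call a light part \emph{loose} if its points are moved by some element of $L$ that fixes the points of all selected parts. A given part is loose with probability at most $s(1-\rho)^{C/C_1}\le\rho$. So for some selection, at most $2\rho m$ parts are selected or loose. Only the identity of $L$ fixes the points of all these parts. Fixing the two points $\pm P$ of one part costs an index of at most $s$. Consequently
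\begin{equation}\label{eq:L}
 \log|L|\le2\rho m\log s=\eps m .
\end{equation}

\emph{Conclusion.}
By~\eqref{eq:GL} and~\eqref{eq:L},
\[
 \log[\Gamma_R:N]=\log|G|\le30\eps m+(\log r_0+7\eps)T\le\tfrac12(c_0m+KT).
\]
Together with~\eqref{eq:N} and Lemma~\ref{lem:weight}(b), this gives $w(R)\ge\frac12(c_0m+KT)$. The first claim follows because $q(R)\le2m+T$. If $|R|\ge C/2$, then either $T\ge1$ or $m\ge C/(2C_1)\ge K/c_0$, and the second claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $C$-separated graph, digraph or signed graph is reconstructible from its deck, and from its $t$-deck for every $t\ge0$.
\end{theorem}
\begin{proof}
Since $|V|>C$, Lemma~\ref{lem:induction} gives $w(V)\ge K/2>1$. Now apply Lemma~\ref{lem:weight}(c).
\end{proof}

\begin{corollary}
Every counterexample to Stanley's conjecture on $n\ge C+2$ vertices has two vertices $u,v$ with
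\[
 0<\min\{d(u,v),\;n-2-d(u,v)\}<C .
\]
\end{corollary}
\begin{proof}
In a graph, the signed vertices $u$ and $v$ are distinguished by $d(u,v)$ vertices, and $u$ and $-v$ by $n-2-d(u,v)$ vertices. In each case they are twins if the number is zero. Also, $u$ and $-u$ are distinguished by $n-1$ vertices. So a graph on at least $C+2$ vertices with no such pair is $C$-separated.
\end{proof}

\begin{corollary}
Let $H$ be an undirected graph of minimum degree at least $C$ in which $d(u,v)\ge C$ for all $u\neq v$. Then every orientation and every signing of $H$ is reconstructible. This applies in particular if $H$ has minimum degree at least $C$ and no 4-cycles.
\end{corollary}
\begin{proof}
Every neighbour of $u$ distinguishes $u$ from $-u$. Every vertex counted by $d(u,v)$ distinguishes $\pm u$ from $\pm v$. If $H$ has no 4-cycles, then two vertices have at most one common neighbour, so $d(u,v)\ge2C-4\ge C$.
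\end{proof}

\section{Concluding remarks}

It is essential in our proof that $\Gamma$ contains all symmetries of the system. To see this, take $r=2^b$ with $b\geq 2$, and let $\Alt(r)$ permute the $r$ copies of $K_b$ in $K_r\square K_b$. Let $x\in Q_V$ give these copies the $2^b$ different sign patterns. In every neighbour of $x$, two copies have the same pattern, so that neighbour is fixed by an odd permutation. Hence $x$ and its image under an odd permutation lie in different orbits of $\Alt(r)$, but have the same multiset of neighbouring orbits. The graph is $C$-separated for large $b$, and yet this subgroup has weight at most~1. What rules out such behaviour for $\Gamma$ are the transpositions found in Lemma~\ref{lem:rows}.

By Lemma~\ref{lem:weight}(c), Stanley's conjecture would follow for all large $n$ from the inequality $w(V)>1$ for all large graphs. Our estimate~\eqref{eq:L} breaks down when near twins are present, since the group $L$ can then be large enough to cancel the weight of the light classes. Removing the hypothesis seems to require sharp bounds on the weights of symmetry groups with short orbits, and we have not been able to prove these.

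\end{document}
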